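\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\newproof{proofmain}{Proof of Theorem \ref{T:main}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{A short proof of the decomposition of algebraic $m$-isometric tuples}
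\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved that an $(A,m)$-isometric tuple of algebraic operators is a spherical $A$-isometry plus a commuting nilpotent tuple. We prove this in a few lines by regarding $A$ as a generalized eigenvector of a single linear map. The argument covers Le's extension to arbitrary hereditary polynomials, together with its converse.
\end{abstract}

\begin{keyword}
$m$-isometry \sep commuting tuple \sep Jordan--Chevalley decomposition
\MSC[2020] 47A05 \sep 47A13 \sep 47B47
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\BH$ be the algebra of bounded operators on a complex Hilbert space $\calH$. Given $A\in\BH$ and an integer $m\geq 1$, one calls $T\in\BH$ an \textit{$(A,m)$-isometry} when
\[\sum_{k=0}^{m}(-1)^{m-k}\binom{m}{k}T^{*k}AT^{k}=0.\]
The choice $A=I$ gives the $m$-isometries of Agler \cite{Agler} and Agler--Stankus \cite{AS}. Positive weights $A$ were brought in by Sid Ahmed and Saddi \cite{SS}. In finite dimensions, an $m$-isometry is a unitary plus a commuting nilpotent, by a theorem of Agler, Helton and Stankus \cite{AHS}. Berm\'udez, Saddi and Zaway \cite{BSZ} asked for the weighted version.

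\begin{question}
In finite dimensions, does every $(A,m)$-isometry differ from an $(A,1)$-isometry by a commuting nilpotent?
\end{question}

Le \cite{Le} showed that it does, and that the same is true in the multivariable setting of Gleason and Richter \cite{GR}. A commuting tuple $\bfT=[T_1,\ldots,T_d]$ is \textit{$(A,m)$-isometric} when, in multiindex notation,
\begin{equation}
\label{E:def}
\sum_{k=0}^{m}(-1)^{m-k}\binom{m}{k}\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,(\bfT^{\alpha})^{*}A\bfT^{\alpha}=0.
\end{equation}
For $m=1$ this reads $\sum_j T_j^{*}AT_j=A$, and $\bfT$ is then a \textit{spherical $A$-isometry}. An operator is \textit{algebraic} if a non-zero polynomial annihilates it, as is always the case in finite dimensions. A commuting tuple is called algebraic, or nilpotent, if each of its entries is.

\begin{theorem}[Le]
\label{T:main}
Let $A\in\BH$ be arbitrary. Every algebraic $(A,m)$-isometric tuple $\bfT$ has the form $\bfS+\bfN$, where $\bfS$ is a spherical $A$-isometry, $\bfN$ is nilpotent, and all entries of $\bfS$ and $\bfN$ commute. In particular, this holds for every $(A,m)$-isometric tuple when $\dim\calH<\infty$.
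\end{theorem}

The proof in \cite{Le} extends the method of \cite{AHS}. It splits $\calH$ into joint generalized eigenspaces, establishes an orthogonality relation for each pair of them, and reassembles these relations using the spectral projections. For $d=1$ and $A=I$, this orthogonality is studied further in \cite{JJS}. The argument of \cite[Proposition 5.2]{DK1} for that case starts from it, by taking the diagonalizable part of $T$ to be normal.

Our purpose is to prove Theorem \ref{T:main} without any orthogonality relation. Put $\Delta_{\bfT}(B)=\sum_j T_j^{*}BT_j-B$, so that \eqref{E:def} says $A\in\ker\Delta_{\bfT}^{m}$. If $S_j$ is the diagonalizable part of $T_j$, then $\Delta_{\bfS}$ is diagonalizable and differs from $\Delta_{\bfT}$ by a commuting nilpotent. So on $\ker\Delta_{\bfT}^{m}$ the map $\Delta_{\bfS}$ is both diagonalizable and nilpotent, hence zero. Thus $\Delta_{\bfS}(A)=0$, which is the theorem. Section \ref{S:main} gives the details, directly for the more general \cite[Theorem 2.6]{Le}. Section \ref{S:two} is a supplement on the case $m=2$.

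The ingredients are known. The model is the textbook proof that the semisimple part of $\operatorname{ad}x$ is $\operatorname{ad}x_s$ \cite[Section 4.2]{Humphreys}. The map $B\mapsto\sum_jT_j^{*}BT_j$ is used in \cite{GR,HM}. Duggal and Kim \cite{DK1,DK2} applied the binomial theorem to left and right multiplications, as we do, to show that a commuting nilpotent perturbation preserves \eqref{E:def} at the cost of a larger $m$; earlier results of this kind are in \cite{BMN,Le15}. What we add is the observation that, when the perturbation removes the whole nilpotent part, diagonalizability brings the exponent back down to $1$.

\section{Multiplication maps and applications}
\label{S:main}

Call a linear map $Z$ on a complex vector space \textit{diagonalizable} if it is annihilated by a non-zero polynomial with simple roots. Equivalently, the space is a direct sum of finitely many eigenspaces of $Z$. In that case $\ker Z^{k}=\ker Z$ for all $k\geq1$. We need two standard facts (see \cite[Section 4.2]{Humphreys}), and we recall their proofs to show that the dimension plays no role.

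\begin{proposition}
\label{P:standard}
\begin{enumerate}[(a)]
\item For each algebraic operator $T$ there is a polynomial $s$ such that $s(T)$ is diagonalizable and $T-s(T)$ is nilpotent.
\item A polynomial in commuting diagonalizable maps is diagonalizable.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $q(z)=\prod_{a\in F}(z-a)^{k}$ annihilate $T$, where $F\subset\C$ is finite. The Chinese remainder theorem gives $s$ with $s\equiv a$ modulo $(z-a)^{k}$ for all $a\in F$. Then $q$ divides both $\prod_{a\in F}(s-a)$ and $(z-s)^{k}$.

(b) An eigenspace of one map is invariant under the others, and their restrictions to it are diagonalizable. By induction, the space is a finite direct sum of subspaces on which all the maps are scalars. \qed
\end{proof}

The operator $s(T)$ is the \textit{diagonalizable part} of $T$. It multiplies each generalized eigenvector by its eigenvalue, so it does not depend on the choices made. The diagonalizable part of a tuple is taken entry by entry, and is the same tuple that appears in \cite{Le}.

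For $Z\in\BH$, define linear maps on $\BH$ by $L_Z(B)=ZB$ and $R_Z(B)=BZ$. Every left multiplication commutes with every right multiplication. If $q(Z)=0$, then $q(R_Z)=0$ and $\bar q(L_{Z^{*}})=0$, where $\bar q$ has the conjugate coefficients. So $R_Z$ and $L_{Z^{*}}$ are diagonalizable, or nilpotent, whenever $Z$ is.

Let $\bfX$ and $\bfY$ be commuting $d$-tuples, not assumed to commute with one another, and let $f(\bfx,\bfy)=\sum c_{\alpha,\beta}\bfx^{\alpha}\bfy^{\beta}$ be a polynomial in $2d$ variables. Agler's hereditary calculus, in the form used in \cite{Le}, is ordinary substitution of $2d$ commuting maps followed by evaluation at $A$:
\[f(A;\bfX,\bfY):=\sum_{\alpha,\beta}c_{\alpha,\beta}(\bfX^{\alpha})^{*}A\bfY^{\beta}=f(L_{\bfX^{*}},R_{\bfY})\,A.\]
Here $L_{\bfX^{*}}=[L_{X_1^{*}},\ldots,L_{X_d^{*}}]$ and $R_{\bfY}=[R_{Y_1},\ldots,R_{Y_d}]$. The forward implication in the next result is \cite[Theorem 2.6]{Le}, where it is phrased as an inclusion of ideals.

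\begin{theorem}
\label{T:general}
Let $\bfX$ and $\bfY$ be algebraic commuting $d$-tuples on $\calH$, with diagonalizable parts $\bfU$ and $\bfV$. For every $A\in\BH$ and $f\in\C[\bfx,\bfy]$,
\[f^{m}(A;\bfX,\bfY)=0\ \text{ for some } m\geq1\quad\Longleftrightarrow\quad f(A;\bfU,\bfV)=0.\]
\end{theorem}

\begin{proof}
Put $\Phi=f(L_{\bfX^{*}},R_{\bfY})$ and $\Psi=f(L_{\bfU^{*}},R_{\bfV})$. By Proposition \ref{P:standard}(b), $\Psi$ is diagonalizable. By Proposition \ref{P:standard}(a), the maps $L_{X_j^{*}}$, $L_{U_j^{*}}$, $R_{Y_j}$, $R_{V_j}$ generate a commutative algebra, in which $L_{U_j^{*}}\equiv L_{X_j^{*}}$ and $R_{V_j}\equiv R_{Y_j}$ modulo the ideal of nilpotent elements. Hence $\Psi\equiv\Phi$, that is, $(\Psi-\Phi)^{r}=0$ for some $r\geq1$.

If $\Phi^{m}A=0$, the binomial theorem gives
\[\Psi^{m+r}A=\big(\Phi+(\Psi-\Phi)\big)^{m+r}A=0,\]
and so $\Psi A=0$ because $\Psi$ is diagonalizable. Conversely, if $\Psi A=0$, then $\Phi^{r}A=(\Phi-\Psi)^{r}A=0$. \qed
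\end{proof}

\begin{proofmain}
Let $\bfS$ be the diagonalizable part of $\bfT$ and put $\bfN=\bfT-\bfS$. Then $\bfN$ is nilpotent, and all $S_j$, $N_j$ are bounded and commute, being polynomials in the $T_j$. With $p=\sum_jx_jy_j-1$, equation \eqref{E:def} is $p^{m}(A;\bfT,\bfT)=0$ written out. Theorem \ref{T:general} gives $p(A;\bfS,\bfS)=0$, that is, $\sum_jS_j^{*}AS_j=A$. \qed
\end{proofmain}

\begin{remark}
The inner product enters only through the notation $X_j^{*}$. The same proof therefore works on a Banach space, with any algebraic commuting tuple in place of $\bfX^{*}$ and its diagonalizable part in place of $\bfU^{*}$.
\end{remark}

\begin{example}
The other two applications in \cite[Section 2]{Le} come from other choices of $f$. If an algebraic operator is a hereditary root of $(xy-1)^{m}(x-y)^{n}$, then its diagonalizable part is a hereditary root of $f=(xy-1)(x-y)$. An algebraic toral $(A,m)$-isometry $\bfT$ satisfies $f^{m}(A;\bfT,\bfT)=0$ for each $f=x_jy_j-1$, so its diagonalizable part satisfies $S_j^{*}AS_j=A$ for every $j$.
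\end{example}

\section{On the case $m=2$}
\label{S:two}

When $m=2$ and $A$ is positive, Le also described the nilpotent part \cite[Theorem 3.5]{Le}, by a descending induction in an ideal of polynomials. A growth estimate can replace that induction.

\begin{theorem}[Le]
\label{T:two}
Let $A\geq0$, let $\bfT$ be an algebraic $(A,2)$-isometric tuple with diagonalizable part $\bfS$, and put $\bfN=\bfT-\bfS$. Then $\sum_jS_j^{*}AN_j=0$, and $AN_kN_j=0$ for all $j,k$.
\end{theorem}

\begin{proof}
The space $\calH$ is the direct sum of the joint eigenspaces $\calH_\lambda$ of $\bfS$, and these are invariant under $\bfT$ and $\bfN$. Since $\sum_jS_j^{*}AS_j=A$,
\[(\inner{\lambda}{\omega}-1)\inner{Av}{u}=0\qquad(v\in\calH_\lambda,\ u\in\calH_\omega).\]
Taking $u=v$ shows that $A$ vanishes on $\calH_\lambda$ unless $|\lambda|=1$. Distinct unit vectors cannot have inner product $1$, so $\inner{Av}{u}=0$ whenever $\lambda\neq\omega$. It is therefore enough to fix a unit vector $\lambda$, set $K=\sum_j\bar\lambda_jN_j$, and show that $AK$ and $AN_kN_j$ vanish on $\calH_\lambda$.

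Put $Q(B)=\sum_jT_j^{*}BT_j$ and $D=Q(A)-A$. The hypothesis says that $Q(D)=D$, so $Q^{n}(A)=A+nD$. For $W=\sum_j\bar\lambda_jT_j$, the Cauchy--Schwarz inequality gives $W^{*}BW\leq Q(B)$ whenever $B\geq0$. By induction,
\[W^{*n}AW^{n}\leq Q^{n}(A)=A+nD.\]
Let $v\in\calH_\lambda$. As $K$ is nilpotent, $A^{1/2}W^{n}v=A^{1/2}(I+K)^{n}v$ is a polynomial in $n\geq0$. Its norm is $O(\sqrt n)$, so it is constant. Comparing $n=0$ with $n=1$ yields $AKv=0$.

Write $\|v\|_A=\|A^{1/2}v\|$. Because $AKv=0$, the cross terms cancel in
\[\inner{Dv}{v}=\sum_j\|\lambda_jv+N_jv\|_A^{2}-\|v\|_A^{2}=\sum_j\|N_jv\|_A^{2}.\]
This holds for every vector of $\calH_\lambda$, in particular for $T_kv$ and $N_jv$. Hence
\begin{align*}
0=\inner{(Q(D)-D)v}{v}&=\sum_j\Big(\sum_k\|T_kN_jv\|_A^{2}-\|N_jv\|_A^{2}\Big)\\
&=\sum_j\inner{DN_jv}{N_jv}=\sum_{j,k}\|N_kN_jv\|_A^{2},
\end{align*}
and $AN_kN_jv=0$ for all $j,k$. \qed
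\end{proof}

For $A=I$, the spaces $\calH_\lambda$ are mutually orthogonal and each $\lambda$ is a unit vector. Splitting $\calH_\lambda$ into the joint kernel of $\bfN$ and its orthogonal complement, we get
\[T_j|_{\calH_\lambda}=\begin{pmatrix}\lambda_jI&C_j\\0&\lambda_jI\end{pmatrix},\qquad\sum_j\bar\lambda_jC_j=0.\]
In finite dimensions this is the description of $2$-isometric tuples due to Richter and Sundberg; see \cite[Theorem 3.2]{Le}.

\end{document}
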